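\documentclass[a4paper,11pt]{article}
\usepackage{jheppub}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\d{\mathrm{d}}
\def\PT{\mathrm{PT}}
\def\I{\mathbb{I}}
\def\la{\langle}
\def\ra{\rangle}

\title{Solving the Scattering Equations in AdS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{Eberhardt, Komatsu and Mizera wrote tree-level bi-adjoint scalar correlators in AdS as integrals that localize on operator-valued scattering equations. They left open where these integrals localize and on how many points. We solve the equations for every multiplicity $n$, boundary dimension $d\geq2$ and conformal dimension $\Delta>d/2$. On each energy level $V$ of the multi-particle Hilbert space there are exactly $(n{-}3)!\dim V$ solutions. All are real, and the integral is a finite sum over them with positive Jacobians. On boundary correlators, written in Schwinger parameters, there are exactly $(n{-}3)!$ solutions, given by formal series of differential operators. For even $\Delta$ the sum over these solutions terminates and equals the sum of Witten diagrams. All other $\Delta$ follow from a convergent series of such finite sums. We also prove KLT orthogonality in AdS and find the operator ordering of the KLT kernel. The main tool is an exact way of integrating out one puncture, which returns scattering equations on a larger space.}

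\begin{document}
\maketitle

\section{Introduction}

In 2013 Cachazo, He and Yuan (CHY) expressed flat-space tree amplitudes as sums over the $(n{-}3)!$ solutions of the scattering equations \cite{CHY1,CHY2}. For the bi-adjoint scalar their formula reads
\be\label{flat}
m(\sigma|\tau)=\sum_{\text{solutions}}\frac{\PT(\sigma)\,\PT(\tau)}{\det\Phi}\,,
\ee
where $\PT$ is a Parke-Taylor factor and $\det\Phi$ is the Jacobian of the equations.

An anti-de Sitter (AdS) version was found by Eberhardt, Komatsu and Mizera \cite{EKM} and, on $\mathrm{AdS}_3\times\mathrm{S}^3$, by Roehrig and Skinner \cite{RS}. The Mandelstam invariants become products $D_i\cdot D_j$ of conformal generators, which do not commute. In \cite{EKM} the resulting integral was matched to Witten diagrams by moving the contour away from the solutions, under the assumption that the operators have a joint eigenbasis. The number and positions of the solutions remained unknown, and an evaluation in the form \eqref{flat} was posed as an open problem. In \cite{RS} it was observed that the equations take the flat-space form on eigenstates of a Gaudin model, but these eigenstates were not constructed.

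The formalism has since been extended to de Sitter space and to massive scalars \cite{GJL}, and its flat limit has been understood \cite{ASZ}. It also led to the differential representation of correlators \cite{DHRT,HRT} and to BCJ relations at all multiplicity \cite{CPS,Heng}. To our knowledge, the operator-valued equations themselves have not been solved.

In this paper we solve them for all $n\geq4$, $d\geq2$ and $\Delta>d/2$. The theory of \cite{EKM} is the case $\Delta=d$. An operator equation has to be solved on a definite space, and we treat two.

The first is an energy level $V$ of the Hilbert space of $n{-}1$ particles in global AdS. A solution is then a point $z^a\in\mathcal M_{0,n}$ together with a state $v_a$ annihilated by all the equations at that point. We show that all solutions are real and that each of the $(n{-}3)!$ orderings of the punctures on an interval carries exactly $\dim V$ of them. The integral is
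\be\label{intro-sum}
\hat m(\sigma|\tau)=\sum_{a=1}^{(n-3)!\dim V}\frac{\PT(\sigma)\,\PT(\tau)\big|_{z^a}}{\det\Phi^a}\;|v_a\ra\la v_a|\,,
\ee
where $\det\Phi^a>0$ is the flat-space Jacobian evaluated on the expectation values of the Mandelstam operators.

The second is a space of functions of Schwinger parameters, which contains the integrand of the contact diagram. Here the equations have exactly $(n{-}3)!$ operator solutions, each a formal series. For even $\Delta$, which includes massless fields in $\mathrm{AdS}_3$, $\mathrm{AdS}_5$ and $\mathrm{AdS}_7$, the sum over solutions terminates. The exact boundary correlator is then a parameter integral of finitely many residues at the solutions of \emph{ordinary} scattering equations, see \eqref{main}. For the remaining $\Delta$ it is a convergent series of these expressions, see \eqref{newton}. No assumption about eigenbases is needed.

On both spaces we obtain KLT relations with an explicit operator-ordered kernel. In particular the bi-adjoint matrix has rank $(n{-}3)!$ there, as conjectured in \cite{DHRT}.

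Our method is to integrate out one puncture at a time. The operators that result are those of the middle convolution of Knizhnik-Zamolodchikov systems \cite{DR,Haraoka}, at zero convolution parameter. Their joint spectra on trees were studied by Oshima \cite{Oshima}, and invariant Hermitian forms by Negami \cite{Negami}. What we add is that this operation performs the CHY integral and keeps track of every solution. For $\dim V=1$ our counting reduces to that of Varchenko \cite{Varchenko} and of Cachazo, Mizera and Zhang \cite{CMZ}. We derive all the properties that we use.

\paragraph{Outline.} Section~\ref{sec:setup} defines the equations, the two spaces and the contour. In Section~\ref{sec:reduction} we integrate out a puncture and show that the integral equals the sum over trees. The equations are solved on multi-particle states in Section~\ref{sec:states} and on boundary correlators in Section~\ref{sec:correlators}. Section~\ref{sec:KLT} derives the KLT relations, and Section~\ref{sec:discussion} discusses what remains open. The notation is collected in Appendix~\ref{sec:notation}.

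\section{\label{sec:setup}Operator-valued scattering equations}

\subsection{Mandelstam operators}

We use embedding coordinates with $X\cdot X=-1$ and $P_i\cdot P_i=0$, and write
\be
P_{ij}=-2P_i\cdot P_j\,,\qquad K_i=\frac{1}{-2X\cdot P_i}\,,\qquad D_i^{AB}=P_i^A\partial_{P_{i,B}}-P_i^B\partial_{P_{i,A}}\,.
\ee
The Casimir $C_I=-\frac12(\sum_{i\in I}D_i)^2$ acts as the Laplacian $\Box_X$ on invariant functions of $X$ and of the $P_i$ with $i\in I$. For one particle it equals $M^2=\Delta(\Delta-d)$.

Set $N=n-1$ and $r=n-3$, and fix $(z_1,z_N,z_n)=(0,1,\infty)$. We call the other $r$ punctures \emph{movable}. For $i,j\leq N$ define
\be\label{E}
s_{ij}=-D_i\cdot D_j+M^2\delta_{|i-j|,1}\,,\qquad E_i=\sum_{j\neq i}\frac{s_{ij}}{z_{ij}}\,,\qquad z_{ij}=z_i-z_j\,.
\ee
The scattering equations are $E_i=0$ for movable $i$. For $\Delta=d$ they are those of \cite{EKM}, up to a constant factor. The mass shift is the one of Dolan and Goddard \cite{DG}. It ensures that $s_I=\sum_{\{i,j\}\subset I}s_{ij}$ equals $C_I-M^2$ for every proper interval $I\subset\{1,\dots,N\}$.

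The operator $s_{1N}$ does not occur in the scattering equations. We redefine it by subtracting the sum of all the $s_{ij}$, which commutes with each of them. In the massless theory this just imposes the conformal Ward identity. For distinct labels we then have
\be\label{braid}
[s_{ij},s_{kl}]=0\,,\qquad [s_{ij},s_{ik}+s_{jk}]=0\,,\qquad \sum_{i<j}s_{ij}=0\,.
\ee
It follows that the $E_i$ commute \cite{EKM}. Moreover, $s_I$ commutes with $s_{ij}$ when $i,j$ are both inside or both outside $I$, and with $\sum_{i\in I}s_{il}$ when $l\notin I$. A space $V$ with operators $s_{ij}=s_{ji}$ obeying \eqref{braid} will be called a \emph{system}.

A color ordering is a word $\sigma$ in the labels $1,\dots,N$, with $n$ understood to come last, and
\be
\PT(\sigma)=\prod_{b=1}^{N-1}\frac1{z_{\sigma(b+1)}-z_{\sigma(b)}}\,.
\ee
We regard a cubic tree $T$ rooted at $n$ as a nested commutator, and write $(T,\sigma)\in\{0,\pm1\}$ for the coefficient of $\sigma$ in it. An edge is labeled by the set of leaves that it separates from the root. The notation $I\in T$ refers to internal edges only. The CHY integral and the sum over trees are
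\begin{align}
\hat m(\sigma|\tau)&=(-1)^r\oint\PT(\sigma)\,\PT(\tau)\prod_{i=2}^{N-1}\frac{\d z_i}{2\pi i\,E_i}\,,\label{CHY}\\
\hat m_{\rm tree}(\sigma|\tau)&=\sum_T(T,\sigma)(T,\tau)\prod_{I\in T}\frac1{s_I}\,.\label{trees}
\end{align}
For $\sigma=\I=12\cdots N$ only intervals occur in \eqref{trees}. Any doubly ordered correlator can be brought to this form by relabeling.

\subsection{Two realizations}

\paragraph{Multi-particle states.} We call a system \emph{positive} if $V$ is a finite-dimensional Hilbert space and every $s_{ij}$ other than $s_{1N}$ is Hermitian and positive definite. All $s_I$ in \eqref{trees} are then invertible, because they are negative definite if $I$ contains both $1$ and $N$ and positive definite otherwise.

Let $\mathcal H$ be the Hilbert space of one scalar particle in global AdS. Take $V$ to be an energy level of $\mathcal H^{\otimes N}$, or an invariant subspace of one, such as the primaries of a given spin. The product $\mathcal H\otimes\mathcal H$ consists of representations of spin $\ell$ and dimension $\kappa=2\Delta+2k+\ell$ with $k\geq0$. Their Casimir is $\kappa(\kappa-d)+\ell(\ell+d-2)\geq2\Delta(2\Delta-d)$. Hence $-D_i\cdot D_j\geq2\Delta^2$. Since also $2\Delta^2+M^2=\Delta(3\Delta-d)>0$, the system is positive.

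States in $\mathcal H$ are normalizable modes of positive frequency, and multiplying modes at a bulk point turns $C_I$ into $\Box_X$. On this space $\hat m_{\rm tree}(\I|\tau)$ therefore computes the amputated Berends-Giele currents of such modes.

\paragraph{Schwinger parameters.} For Euclidean boundary correlators we use the parametrization familiar from Mellin amplitudes \cite{Penedones,Paulos},
\be\label{T}
\mathcal TF=\int_0^\infty\prod_{i=1}^N\frac{t_i^{\Delta-1}\d t_i}{\Gamma(\Delta)}\;F(y)\,e^{2X\cdot\sum_it_iP_i}\,,\qquad y_{ij}=t_it_jP_{ij}>0\,.
\ee
The contact diagram is $\int\d X\,K_n^\Delta\,\mathcal T1$. On functions of inner products the chain rule gives
\be
-D_i\cdot D_j=2\sum_{a\neq i,\,b\neq j}(P_{ja}P_{ib}-P_{ij}P_{ab})\frac{\partial^2}{\partial P_{ia}\partial P_{jb}}-2(d+1)P_{ij}\frac{\partial}{\partial P_{ij}}\,,
\ee
where $a,b$ also take the value $X$, with $P_{iX}=1/K_i$ and $P_{XX}=2$. Apply this to \eqref{T} with $F$ a polynomial. Integration by parts in $t_i$ replaces $t_iP_{iX}$ with $\omega_i=\Delta+\sum_ay_{ia}\partial_{ia}$, where $\partial_{ia}=\partial/\partial y_{ia}$. With $y_{aa}=0$, the action on $F$ is
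\begin{align}
-D_i\cdot D_j={}&-4y_{ij}+2\omega_i\omega_j-2(d+1)y_{ij}\partial_{ij}+2\sum_{a\neq i,\,b\neq j}(y_{ja}y_{ib}-y_{ij}y_{ab})\partial_{ia}\partial_{jb}\nonumber\\
&-2\sum_{a\neq i}(\omega_iy_{ja}-\omega_ay_{ij})\partial_{ia}-2\sum_{b\neq j}(\omega_jy_{ib}-\omega_by_{ij})\partial_{jb}\,.\label{Dy}
\end{align}
We treat the $y_{ij}$ as independent variables. For large $d$ there are no Gram relations, so $\mathcal T$ is injective on polynomials and \eqref{braid} holds on them. A differential operator is determined by its action on polynomials, and \eqref{Dy} is polynomial in $d$. Thus \eqref{braid} holds for the operators \eqref{Dy} in every $d$.

The first term of \eqref{Dy} raises the degree in $y$ by one, and the others preserve it. Let $\mathcal F$ be the space of formal sums $\sum_{k\geq k_0}F_k$, with $F_k$ real-analytic for $y_{ij}>0$ and homogeneous of degree $-k$. Let $\mathcal D$ be the algebra of similar sums of differential operators. If the leading term of a matrix over $\mathcal D$ is multiplication by an invertible matrix of functions, the geometric series inverts it.

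We call a system \emph{formal} if $V$ is a finite sum of copies of $\mathcal F$ and the $s_{ij}$ are matrices over $\mathcal D$ with the following property. Their leading terms are matrices of functions of degree one, which for each $y$ form the negative of a positive system. The operators \eqref{Dy} define a formal system, and the leading term of $E_i$ is
\be\label{e}
e_i=-4\sum_{j\neq i}\frac{y_{ij}}{z_{ij}}\qquad(i\text{ movable})\,.
\ee

\subsection{The contour}

The contour of \cite{EKM} surrounds the poles created by each $E_i^{-1}$. We make this precise as an iterated residue. The integrals are done one at a time, with the other punctures real and distinct. Each later factor is displaced to $E_j-\eta_j$ with $\eta_j$ non-real, and $\eta_j$ is set to zero just before $z_j$ is integrated. The displaced factors are regular for real punctures. Each integral is then the sum of the residues at all real poles other than the remaining punctures.

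In a formal system we apply this rule at each order, counting $\eta_j$ as part of the leading term. The next section shows that the order of the integrations does not matter.

\section{\label{sec:reduction}Integrating out a puncture}

We will show that in every positive or formal system the integral \eqref{CHY} exists and
\be\label{equality}
\hat m(\sigma|\tau)=\hat m_{\rm tree}(\sigma|\tau)=A_\sigma B_\tau\,.
\ee
Here $B_\tau:V\to W$ and $A_\sigma:W\to V$ are explicit maps, and $W$ is a sum of $(n{-}3)!$ copies of $V$. It helps to see first what happens at four points.

\subsection{Four points}

The only equation factorizes as
\be
E_2=\frac{(s_{12}+s_{23})(z_2-\hat z)}{z_2(z_2-1)}\,,\qquad \hat z=(s_{12}+s_{23})^{-1}s_{12}\,.
\ee
The contour encloses the spectrum of $\hat z$, so
\be
\hat m(123|123)=\frac1{\hat z(1-\hat z)}\,(s_{12}+s_{23})^{-1}=\frac1{s_{12}}+\frac1{s_{23}}\,.
\ee
With more punctures a single equation is no longer linear. We linearize it by enlarging the space.

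\subsection{The reduced system}

Give the puncture to be removed the label $0$ and the position $x$. Let $L$ be the set of the remaining labels other than $n$, and write
\be
a_j=s_{0j}\,,\qquad a_I=\sum_{j\in I}a_j\,,\qquad E_0(x)=\sum_{j\in L}\frac{a_j}{x-z_j}\,.
\ee
All $a_I$ are invertible. On vectors $w=(w_l)_{l\in L}$ with components in $V$ define
\be\label{stilde}
(\tilde s_{ij}w)_l=s_{ij}w_l+\delta_{li}\,a_j(w_i-w_j)+\delta_{lj}\,a_i(w_j-w_i)\,.
\ee
The relations \eqref{braid} give $\sum_la_l(\tilde s_{ij}w)_l=s_{ij}\sum_la_lw_l$. Hence these operators preserve
\be
\tilde V=\Big\{w:\ \sum_{l\in L}a_lw_l=0\Big\}\cong V^{\oplus(|L|-1)}\,,
\ee
where the isomorphism eliminates $w_N$. Summing \eqref{stilde} over pairs in a subset $J\subseteq L$, we find
\be\label{sJ}
(\tilde s_Jw)_l=\begin{cases}s_{J\cup0}\,w_l-\sum_{j\in J}a_jw_j\,,& l\in J\,,\\ s_Jw_l\,,& l\notin J\,.\end{cases}
\ee
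In particular $\tilde s_L=0$ on $\tilde V$. We now show that $\tilde V$ is a system of the same type as $V$, and that it computes the integral over $x$.

\paragraph{Positivity.} If $V$ is positive, use the inner product $\la w,w'\ra=\sum_l\la w_l,a_lw'_l\ra$. The form $\la w,\tilde s_{ij}w'\ra$ has diagonal blocks $a_ls_{ij}$ for $l\neq i,j$, and on the components $i,j$ it has the block
\be
\begin{pmatrix}a_i(s_{ij}+a_j)&-a_ia_j\\-a_ja_i&a_j(s_{ij}+a_i)\end{pmatrix}.
\ee
These are Hermitian by \eqref{braid}. Let $w$ be an eigenvector of $\tilde s_{ij}$. If $w_i\neq w_j$, then $w_i-w_j$ is an eigenvector of $s_{ij}+a_i+a_j$ with the same eigenvalue. Otherwise the eigenvalue is one of $s_{ij}$. So $\tilde s_{ij}>0$ unless $\{i,j\}=\{1,N\}$. In a formal system this argument applies to the leading terms.

\paragraph{The integral over one puncture.} Let $\pi_jw=w_j$. Let $\mathbf 1_Iv$ have components $v$ on $I$ and zero elsewhere, and define
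\be
(\iota(x)v)_l=\frac{v}{x-z_l}\,,\qquad \pi_j^*v=\mathbf 1_{\{j\}}a_j^{-1}v-\mathbf 1_La_L^{-1}v\,.
\ee
The vectors $\pi_j^*v$ span $\tilde V$, since $w=\sum_j\pi_j^*a_jw_j$ there. In a positive system $\pi_j^*$ is the adjoint of $\pi_j:\tilde V\to V$.

For $w=\iota(x)v$ we have $(w_i-w_j)/z_{ij}=v/[(x-z_i)(x-z_j)]$. Inserting this into \eqref{stilde} gives, for $\tilde E_i=\sum_{j\in L\setminus i}\tilde s_{ij}/z_{ij}$,
\be\label{intertwine}
\tilde E_i\,\iota(x)=\iota(x)\,E_i+\mathbf 1_{\{i\}}\frac{E_0}{x-z_i}\,.
\ee
This identity is the basis of all that follows.

The poles of $E_0^{-1}$ are real, because for non-real $x$ the imaginary part of $E_0$, or of its leading term, is definite. For a $V$-valued function $u(x)$ holomorphic near these poles, set
\be
\mathcal R[u]=-\oint\frac{\d x}{2\pi i}\,\iota(x)\,E_0^{-1}u(x)\,.
\ee
The last term of \eqref{intertwine} cancels the poles, so
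\be\label{R1}
\tilde E_i\,\mathcal R[u]=\mathcal R[E_iu]\,.
\ee
We also have $E_0^{-1}\simeq(x-z_j)a_j^{-1}$ near $z_j$ and $E_0^{-1}\simeq x\,a_L^{-1}$ at infinity. The residue theorem in one variable then gives
\be\label{R2}
\mathcal R\big[v/(x-z_j)\big]=\pi_j^*v\,.
\ee

By \eqref{R1} and \eqref{R2} the $\tilde E_i$ commute on $\tilde V$, for arbitrary positions of all the punctures in $L$. The residue of $[\tilde E_i,\tilde E_l]$ at $z_i=z_j$ is $[\tilde s_{ij},\tilde E_l]$ evaluated at $z_i=z_j$. Its residues in $z_l$ are the commutators in \eqref{braid}, which therefore vanish. Thus $\tilde V$ is again a positive or formal system. The same two equations give
\be\label{onestep}
-\oint\frac{\d x}{2\pi i}\,\frac{E_0^{-1}}{(x-z_i)(x-z_j)}\prod_l\frac1{E_l-\eta_l}=\pi_i\,\prod_l\frac1{\tilde E_l-\eta_l}\;\pi_j^*\,,
\ee
where $l$ runs over the remaining movable punctures.

\subsection{Arbitrary multiplicity}

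Let $i$ and $i'$ be the left and right neighbors of $0$ in $\sigma$, with a missing neighbor counted as $n$. Let $\sigma'$ be the word with $0$ deleted, and define $j,j',\tau'$ from $\tau$ in the same way. Then
\be\label{insert}
\PT(\sigma)=\PT(\sigma')\Big(\frac1{x-z_i}-\frac1{x-z_{i'}}\Big)\,.
\ee
With $\pi_n=\pi_n^*=0$, equation \eqref{onestep} becomes
\be\label{recursion}
\hat m^V(\sigma|\tau)=(\pi_i-\pi_{i'})\;\hat m^{\tilde V}(\sigma'|\tau')\;(\pi_j^*-\pi_{j'}^*)\,.
\ee
After $r$ steps only the labels $1$ and $N$ remain, with $\PT(1N)=-\PT(N1)=1$. The space has become $W\cong V^{\oplus r!}$. We obtain $\hat m=A_\sigma B_\tau$, where $A_\sigma$ is the product of the maps $\pi_i-\pi_{i'}$ and the final sign, and $B_\tau$ is the corresponding product of starred maps. In a positive system $B_\tau=A_\tau^\dagger$.

\paragraph{The sum over trees.} For two labels $\hat m_{\rm tree}=\hat m$, so it is enough to show that $\hat m_{\rm tree}$ obeys \eqref{recursion}. Every tree on $L\cup0$ arises uniquely from a tree $T$ on $L$ by replacing a branch $I$ with $[I,0]$. The branch may be a single leaf or all of $L$. Call the result $T_I$. Its coefficients are
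\be
(T_I,\sigma)=(T,\sigma')\,(\delta_{i\in I}-\delta_{i'\in I})\,.
\ee
We therefore have to prove
\be\label{treeid}
\pi_i\prod_{J\in T}\frac1{\tilde s_J}\;\pi_j^*=\sum_{\text{branches }I\ni i,j}\ \prod_{J\in T_I}\frac1{s_J}\,.
\ee

Let $\{j\}=I_0\subset I_1\subset\dots\subset I_p=L$ be the branches that contain $j$, and decompose
\be
\pi_j^*=\sum_{c=0}^{p-1}u_c\,,\qquad u_c=\mathbf 1_{I_c}a_{I_c}^{-1}-\mathbf 1_{I_{c+1}}a_{I_{c+1}}^{-1}\,.
\ee
Take $J\in T$. If $J\supseteq I_{c+1}$, the vector $u_cv$ is supported in $J$ and lies in $\tilde V$. Otherwise it is constant on $J$. By \eqref{sJ}, $\tilde s_J$ acts on its components as $s_{J\cup0}$ in the first case and as $s_J$ in the second. In each case that operator commutes with $a_{I_c}$ and $a_{I_{c+1}}$.

Let $g_c$ be the product over $J\in T$ of the inverses of these operators, and put $g_{-1}=g_p=0$. Then
\be
\prod_{J\in T}\frac1{\tilde s_J}\;\pi_j^*=\sum_{c=0}^{p-1}u_c\,g_c=\sum_{c=0}^p\mathbf 1_{I_c}\,a_{I_c}^{-1}(g_c-g_{c-1})\,.
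\ee
The coefficient of $\mathbf 1_{I_c}$ is the product of the propagators of $T_{I_c}$. For $0<c<p$ this follows from $s_I^{-1}-s_{I\cup0}^{-1}=a_I\,s_I^{-1}s_{I\cup0}^{-1}$. For $c=0$ it follows from $a_j=s_{0j}$, and for $c=p$ from $-a_L=s_L$. Taking the $i$-th component proves \eqref{treeid}, and with it \eqref{equality}.

\section{\label{sec:states}Solutions on multi-particle states}

Let $V$ be a positive system. For $z\in\mathcal M_{0,n}$ denote by $\mathcal S(z)\subseteq V$ the common kernel of the movable $E_i(z)$. We will prove three statements.
\begin{enumerate}
\item $\mathcal S(z)=0$ unless all movable punctures lie in the real interval $(0,1)$.
\item For each of the $(n{-}3)!$ orderings of these punctures, the sum of $\dim\mathcal S(z)$ over all $z$ with that ordering is $\dim V$.
\item The spaces $\mathcal S(z)$ have orthonormal bases, with elements $v_a\in\mathcal S(z^a)$, for which \eqref{intro-sum} holds. The Jacobian matrix
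\be\label{Phi}
\Phi^a_{ij}=-\la v_a,\partial_{z_j}E_i(z^a)\,v_a\ra\,,\qquad i,j=2,\dots,N-1\,,
\ee
is positive definite.
\end{enumerate}

\subsection{A four-point example}

Take $V$ to be the spin-one primaries at the first excited level of three particles, with a fixed vector index. Then $\dim V=2$ and
\be
s_{12}=\Delta(3\Delta-d)+4\Delta\,\Pi_{12}\,,\qquad s_{23}=\Delta(3\Delta-d)+4\Delta\,\Pi_{23}\,.
\ee
Here $\Pi_{ij}$ is the rank-one projector on the state antisymmetric in $i$ and $j$, and $\mathrm{tr}\,\Pi_{12}\Pi_{23}=\frac14$. The equation $\det[(1-z_2)s_{12}-z_2s_{23}]=0$ has the roots
\be
z_2=\frac12\pm\frac12\sqrt{\frac3{(3\Delta-d+1)(3\Delta-d+3)}}\,.
\ee
There are $\dim V$ of them and both lie in $(0,1)$.

\subsection{Reality and counting}

\paragraph{Reality.} Let $0\neq v\in\mathcal S(z)$. The complex conjugate of $\la v,E_iv\ra=0$ is
\be
\sum_{j\neq i}\frac{\la v,s_{ij}v\ra}{|z_{ij}|^2}\,(z_i-z_j)=0\,.
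\ee
Each movable puncture is thus a convex combination of the others, and is not an extreme point of their convex hull. The hull must be the segment $[0,1]$. This proves the first statement.

\paragraph{One puncture.} Let $x$ vary in a gap between two neighboring real punctures. The Hermitian operator $E_0(x)$ is positive near the left end and negative near the right end, and $\partial_xE_0<0$. Its eigenvalues therefore decrease strictly.

Let $U(x)$ be a continuous family of subspaces invariant under $E_0(x)$. The eigenvalues of $E_0|_U$ are continuous and are among those of $E_0$, so they can only cross zero downwards. Hence
\be\label{flow}
\sum_{x\in\text{gap}}\dim\big(U(x)\cap\ker E_0(x)\big)=\dim U\,.
\ee
For $v\in\ker E_0(x)$ the vector $\iota(x)v$ lies in $\tilde V$. Vectors that come from different roots are orthogonal:
\be\label{orth}
\la\iota(x')v',\iota(x)v\ra=\frac{\la v',(E_0(x)-E_0(x'))\,v\ra}{x'-x}=0\,.
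\ee

\paragraph{Induction.} Fix an ordering. We prove a stronger claim: if $U(z)$ is a continuous family of subspaces invariant under all movable $E_i(z)$, then $\sum_z\dim(U(z)\cap\mathcal S(z))=\dim U$. The case $U=V$ is the second statement.

The claim is trivial when there are no movable punctures. Otherwise write $z=(x,z')$ and define
\be
\tilde U(z')=\bigoplus_{x}\iota(x)\big(U\cap\ker E_0\big)\subseteq\tilde V\,,
\ee
where $x$ runs over the gap selected by the ordering. By \eqref{flow} and \eqref{orth}, $\dim\tilde U=\dim U$. By \eqref{intertwine}, $\tilde E_i$ preserves each summand and acts on it as $E_i$. Therefore
\be
\tilde U\cap\tilde{\mathcal S}=\bigoplus_x\iota(x)(U\cap\mathcal S)\,.
\ee

It remains to check that $\tilde U$ is continuous. Along a convergent sequence of $z'$, choose orthonormal bases of $\tilde U$ consisting of vectors $\iota(x)v$. The roots $x$ stay away from the ends of the gap. A subsequence of the bases thus converges to an orthonormal set in $\tilde U$ at the limit point, and this set is a basis because the dimension is constant. So $\tilde U$ is continuous, and the induction hypothesis for $\tilde V$ finishes the proof.

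\subsection{The sum over solutions}

Displace the movable punctures by real amounts $\xi_j$. We call a nonzero $v\in\mathcal S(z)$ \emph{adapted} if it extends to a smooth family $v(\xi)$ with
\be\label{adapted}
E_i(z+\xi)\,v(\xi)=-\sum_j\Phi_{ij}\xi_j\,v+O(\xi^2)
\ee
for some numbers $\Phi_{ij}$. Pairing this with any $v'\in\mathcal S(z)$ gives
\be\label{pairing}
-\la v',\partial_{z_j}E_i\,v\ra=\Phi_{ij}\la v',v\ra\,.
\ee
For a unit vector $v$, the matrix $\Phi$ is therefore \eqref{Phi}. Its quadratic form is $\sum_{i<j}\la v,s_{ij}v\ra(\xi_i-\xi_j)^2/z_{ij}^2$ with $\xi_1=\xi_N=0$, which is positive definite.

\paragraph{Adapted bases exist.} For small $\xi$, the eigenvalues of $\sum_iE_i(z+\xi)^2$ near zero define a smooth family of subspaces, invariant under the $E_i$. Identify them with $\mathcal S(z)$ by smooth isometries, equal to the identity at $\xi=0$. The $E_i$ become commuting matrices $-\sum_jH_{ij}\xi_j+O(\xi^2)$, where $H_{ij}=H_{ji}$ is the compression of $-\partial_{z_j}E_i$ to $\mathcal S(z)$.

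Commutativity at order $\xi^2$ says that $[H_{ij},H_{kl}]$ is antisymmetric in $j,l$. It is also symmetric in $i,j$, and a tensor with both properties vanishes. The Hermitian matrices $H_{ij}$ thus have a joint orthonormal eigenbasis, and its elements are adapted. We take these to be the $v_a$.

\paragraph{Norms.} Let $v$ be adapted. Equation \eqref{pairing} with $i=j=0$ gives
\be\label{norm}
\la\iota(x)v',\iota(x)v\ra=\Phi_{00}\,\la v',v\ra\,,\qquad v'\in\mathcal S(z)\,.
\ee
Now set $\xi_0=-\sum_{j\neq0}\Phi_{0j}\xi_j/\Phi_{00}$. Then $E_0v(\xi)=O(\xi^2)$, so $\iota\,v(\xi)$ lies in $\tilde V$ up to $O(\xi^2)$. By \eqref{intertwine}, $\iota(x)v$ is adapted in the reduced system. Its matrix is the Schur complement $\Phi_{ij}-\Phi_{i0}\Phi_{0j}/\Phi_{00}$, whose determinant is $\det\Phi/\Phi_{00}$.

Let $w_a\in W$ be the image of $v_a$ after all $r$ steps. Two solutions at different points become orthogonal by \eqref{orth} when the last coordinate in which they differ is removed. By \eqref{norm}, orthogonal solutions at the same point stay orthogonal. Thus
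\be\label{wnorm}
\la w_a,w_b\ra=\delta_{ab}\det\Phi^a\,.
\ee
There are $r!\dim V=\dim W$ such vectors, so they form a basis. From \eqref{insert} we have $A_\sigma w_a=\PT(\sigma)|_{z^a}\,v_a$. Inserting this basis into $\hat m=A_\sigma A_\tau^\dagger$ proves \eqref{intro-sum}.

\section{\label{sec:correlators}Computation of boundary correlators}

We turn to the formal system \eqref{Dy}. The quantity to be computed is
\be
m_{\rm AdS}(\I|\tau)=\sum_T(T,\I)(T,\tau)\,\mathcal W_T\,.
\ee
Here $\mathcal W_T$ is the Euclidean Witten diagram at distinct boundary points, with external lines $K_i^\Delta$ and internal lines $(\Box-M^2)^{-1}=-G_\Delta$.

\subsection{Operator solutions}

By Section~\ref{sec:states} with $\dim V=1$, the equations $e_i=0$ of \eqref{e} have exactly one solution $z^\alpha(y)$ for each ordering $\alpha$. The Jacobian matrix is definite, so $z^\alpha$ is analytic in $y$. The $e_i$ are local coordinates around it, and all principal minors of the Jacobian are nonzero. The iterated residue at $z^\alpha$ is therefore the usual residue on a small torus $\Gamma_\alpha=\{|e_i|=\varepsilon\}$. Define
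\be
\rho_\alpha[u]=(-1)^r\oint_{\Gamma_\alpha}\prod_{i=2}^{N-1}\frac{\d z_i}{2\pi i\,E_i}\;u(z)\,,\qquad \hat z_i^\alpha=\rho_\alpha[z_i]\;\rho_\alpha[1]^{-1}\,.
\ee
The inverse exists because $\rho_\alpha[1]$ has the leading term $1/\det(-\partial_{z_j}e_i)$.

We will show that the $\hat z_i^\alpha$ commute for fixed $\alpha$ and satisfy
\be\label{opeq}
\sum_{j\neq i}s_{ij}\,(\hat z_i-\hat z_j)^{-1}=0\qquad(i\text{ movable})\,,\qquad \hat z_1=0\,,\quad\hat z_N=1\,.
\ee
They are the only solutions in $\mathcal D$ whose leading terms are functions of degree zero with values in $\mathcal M_{0,n}$. The integral is the sum over these $(n{-}3)!$ solutions,
\be\label{opsum}
\hat m(\sigma|\tau)=\sum_\alpha\PT(\sigma)\,\PT(\tau)\big|_{z=\hat z^\alpha}\;\rho_\alpha[1]\,.
\ee

\paragraph{Existence.} Let $u(z)$ be a formal series of differential operators whose coefficients, written on the left, are holomorphic near $z^\alpha(y)$. Taylor's formula writes the leading term of $u$ as a $z$-independent operator plus $\sum_ie_iu_i$. Replacing $e_i$ with $E_i$ changes only terms of lower degree. Repeating this step, we get
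\be
u=b+\sum_iE_iu_i\,,
\ee
with $b\in\mathcal D$ independent of $z$ and the $u_i$ holomorphic.

Since the $E_j$ commute, the integrand of $\rho_\alpha[E_iu_i]$ has no pole at $e_i=0$, and this residue vanishes. Hence $\rho_\alpha[u]=\rho_\alpha[1]\,b$ and $\rho_\alpha[z_iu]=\rho_\alpha[z_i]\,b$. In other words,
\be
\rho_\alpha[z_iu]=\hat z_i^\alpha\,\rho_\alpha[u]\,.
\ee
Taking $u=z_j$ shows that the $\hat z_i^\alpha$ commute. It also follows that $\rho_\alpha[f]=f(\hat z^\alpha)\rho_\alpha[1]$ for every polynomial $f$ in the $z_i$ and $1/z_{ij}$. This proves \eqref{opsum}. Finally, the left-hand side of \eqref{opeq} times $\rho_\alpha[1]$ equals $\rho_\alpha[E_i]=0$.

\paragraph{Uniqueness.} The leading term of a solution solves $e_i=0$. By continuity it equals $z^\alpha$ for a single $\alpha$. Suppose two solutions with this leading term first differ at some degree by operators $\delta_i$. Then \eqref{opeq} gives $\sum_jy_{ij}z_{ij}^{-1}(\delta_i-\delta_j)z_{ij}^{-1}=0$ at $z=z^\alpha$. The terms in $(\delta_i)$ with the largest number of derivatives are thus annihilated by the Jacobian matrix. This is impossible, as the matrix is invertible.

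\subsection{Comparison with Witten diagrams for even $\Delta$}

Let \eqref{opsum} act on the contact term $1\in\mathcal F$, and write $\hat m(\I|\tau)\cdot1=\sum_kF_k$. Explicitly,
\be\label{Fk}
F_k(y)=(-1)^r\sum_\alpha\oint_{\Gamma_\alpha}\prod_i\frac{\d z_i}{2\pi i}\;\PT(\I)\,\PT(\tau)\,\Big[\prod_iE_i^{-1}\cdot1\Big]_{\text{degree }-k}\,.
\ee
The bracket is an ordinary rational function of $z$ and $y$. It is obtained from $k-r$ insertions of $E_i-e_i$ in the geometric series. The first term, $F_r$, is the flat-space formula \eqref{flat} with $s_{ij}=-4y_{ij}$.

We will show that for even $\Delta$ all $F_k$ with $k>r\Delta/2$ vanish, and that
\begin{multline}\label{main}
m_{\rm AdS}(\I|\tau)=\frac{\pi^{d/2}}2\sum_{k=r}^{r\Delta/2}\Gamma\Big(\frac{n\Delta-d}2-k\Big)\,\Gamma\Big(\frac{(n-2)\Delta}2-k\Big)\\
\times\int_0^\infty\prod_{i=1}^N\frac{t_i^{\Delta-1}\d t_i}{\Gamma(\Delta)}\;\delta\Big(1-\sum_it_i\Big)\,\frac{F_k(y)}{Y^{(n-2)\Delta/2-k}}\,.
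\end{multline}
Here $Y=\sum_{i<j}y_{ij}$, and the $P_i$ are scaled so that $P_{in}=1$. For example, at four points with $\Delta=d=4$ and $\tau=\I$, equation \eqref{inverse} below gives
\be
F_1=-\frac1{4y_{12}}-\frac1{4y_{23}}\,,\qquad F_2=-\frac3{4y_{12}^2}-\frac3{4y_{23}^2}\,.
\ee
By \eqref{equality}, we may prove the general claim one planar tree at a time.

\paragraph{One propagator.} For an interval $I$ let $Q=\sum_{i\in I}t_iP_i$ and $y_I=-Q\cdot Q=\sum_{\{i,j\}\subset I}y_{ij}$. Define
\be
\chi_\kappa=\frac{\Gamma(\kappa)}{(-2Q\cdot X)^\kappa}\,,\qquad c_\kappa=(\kappa-\Delta)(\kappa+\Delta-d)\,.
\ee
The function $u=-2Q\cdot X$ obeys $\Box u=(d+1)u$ and $(\nabla u)^2=u^2-4y_I$, so
\be\label{chi}
(\Box-M^2)\chi_\kappa=c_\kappa\chi_\kappa-4y_I\chi_{\kappa+2}\,.
\ee

Suppose that $F$ does not depend on the $y_{ab}$ with exactly one index in $I$, and has degree $-k$ in those with both indices in $I$. The integral in \eqref{T} over the common scale of the $t_i$, $i\in I$, produces $\chi_\kappa$ with $\kappa=|I|\Delta-2k$. We call $\kappa$ the \emph{weight} of $F$. Since $s_I=C_I-M^2$, equation \eqref{chi} gives
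\be
s_IF=(c_\kappa-4y_I)F\,.
\ee
This holds first for polynomials, and then in general by the argument below \eqref{Dy}. Inverting,
\be\label{inverse}
s_I^{-1}F=-\sum_{j\geq1}\frac{c_{\kappa-2}\,c_{\kappa-4}\cdots c_{\kappa-2j+2}}{(4y_I)^j}\,F\,,
\ee
where the numerator is $1$ for $j=1$. If $\kappa-\Delta$ is a positive even integer, the sum stops at $\kappa-2j=\Delta$ because $c_\Delta=0$. All its nonzero numerators are positive.

In this case the same finite sum evaluates the bulk integral:
\be\label{bulk}
\int\d X'\,G_\Delta(X,X')\,\chi_\kappa(X')=\sum_{j=1}^{(\kappa-\Delta)/2}\frac{c_{\kappa-2}\cdots c_{\kappa-2j+2}}{(4y_I)^j}\,\chi_{\kappa-2j}(X)\,.
\ee
Indeed, by \eqref{chi} the operator $M^2-\Box$ maps the right-hand side to $\chi_\kappa$. Because $Q$ is timelike and all weights are at least $\Delta>d/2$, these functions are smooth and square-integrable. On $L^2$ we have $M^2-\Box\geq(\Delta-d/2)^2>0$, and its inverse has the kernel $G_\Delta$. For two boundary points, \eqref{bulk} amounts to the truncation found by D'Hoker, Freedman and Rastelli \cite{DFR}.

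\paragraph{The whole tree.} Proceed from the leaves to the root. A leaf has $F=1$ and weight $\Delta$. At a vertex the functions $F$ multiply and the weights add. For even $\Delta$ every term then has an even weight of at least $2\Delta$. The next propagator gives a finite sum \eqref{inverse}, with even weights of at least $\Delta$.

All terms belonging to a given branch have the same sign, so Tonelli's theorem allows us to apply \eqref{bulk} under the remaining Schwinger integrals. By induction,
\be
\mathcal W_T=\int\d X\,K_n^\Delta\;\mathcal T\Big(\prod_{I\in T}s_I^{-1}\cdot1\Big)\,.
\ee
At the last vertex the weight is $\kappa=N\Delta-2k\geq2\Delta$, which gives $k\leq r\Delta/2$.

For the final integral put $P_n$ at infinity and take $\sum_it_i=1$. In Poincar\'e coordinates $K_n={\sf z}$ and, after a translation, $-2Q\cdot X=({\sf z}^2+{\sf x}^2+Y)/{\sf z}$. Integrating over ${\sf x}$ and then over ${\sf z}$,
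\be
\int\d X\,K_n^\Delta\,\chi_\kappa=\frac{\pi^{d/2}}2\,\Gamma\Big(\frac{\kappa+\Delta-d}2\Big)\Gamma\Big(\frac{\kappa-\Delta}2\Big)\,Y^{(\Delta-\kappa)/2}\,.
\ee
This proves \eqref{main}.

\paragraph{Convergence.} The diagrams are finite for every real $\Delta>d/2$. To see this, choose $b$ with $\max(d,\Delta)/2<b<\Delta$. We have $K_iK_j\leq1/P_{ij}$, as one checks with $P_j$ at infinity. For $b_1,b_2\in\{b,\Delta\}$ this implies
\be
K_i^{b_1}K_j^{b_2}\leq\text{const}\cdot(K_i^b+K_j^b)\,.
\ee
Convolution with $G_\Delta$ multiplies $K_i^b$ by a finite constant, since $d-\Delta<b<\Delta$. Every branch with at least two leaves is therefore bounded by a multiple of the sum of $K_i^b$ over its leaves. The last vertex is bounded by three-point integrals. These converge, because their exponents obey the strict triangle inequalities and sum to more than $d$.

\subsection{General $\Delta$}

When $\Delta$ is not even, \eqref{inverse} need not terminate, and we use the even values to reach the others. Set
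\be
f(\Delta)=\frac{\mathcal P^{\Delta/2}}{\mathcal N_\Delta^{\,r}}\,m_{\rm AdS}(\I|\tau)\,,\qquad\mathcal P=P_{12}P_{23}\cdots P_{n1}\,,\qquad\mathcal N_\Delta=\frac{\Gamma(\Delta)}{2\pi^{d/2}\,\Gamma(\Delta-\frac d2+1)}\,.
\ee
Let $\Delta_0>d/2$ be any even integer. We will show that for every real $\Delta>d/2$
\be\label{newton}
f(\Delta)=\sum_{j=0}^\infty\binom{(\Delta-\Delta_0)/2}{j}\sum_{l=0}^j(-1)^{j-l}\binom jl\,f(\Delta_0+2l)\,,
\ee
and that the sum over $j$ converges absolutely. Each value of $f$ on the right is given by \eqref{main}.

In terms of the geodesic distance $\lambda$, the propagator is
\begin{align}
\frac{G_\Delta}{\mathcal N_\Delta}&=e^{-\Delta\lambda}\,{}_2F_1\big(\Delta,\tfrac d2;\Delta-\tfrac d2+1;e^{-2\lambda}\big)\nonumber\\
&=\sum_{k\geq0}\frac{(d/2)_k}{k!}\,e^{-(\Delta+2k)\lambda}\prod_{l=1}^k\Big(1+\frac{d/2-1}{\Delta-d/2+l}\Big)\,.
\end{align}
For $d\geq2$ each factor in the product is the Laplace transform in $\Delta$ of a positive measure on $[0,\infty)$. So $G_\Delta/\mathcal N_\Delta$ is a superposition of exponentials $e^{-\Delta\lambda'}$ with $\lambda'\geq\lambda$, with a positive measure that does not depend on $\Delta$.

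Up to a sign, a planar tree therefore contributes $\int q^{\Delta/2}\,\d\mu$ to $f$. Here $\mu$ is positive and independent of $\Delta$, and
\be
q=\mathcal P\,\prod_{i=1}^nK_i(X_i)^2\prod_{I\in T}e^{-2\lambda'_I}\,,
\ee
where $X_i$ is the vertex to which leg $i$ is attached. Each internal edge lies on exactly two of the paths from $X_i$ to $X_{i+1}$. We also have $K_j(X')\leq e^{\lambda(X,X')}K_j(X)$. By the triangle inequality,
\be
0<q\leq\prod_{i=1}^nP_{i,i+1}\,K_i(X_i)\,K_{i+1}(X_i)\leq1\,.
\ee

Now expand $q^{(\Delta-\Delta_0)/2}$ in powers of $q-1$. For all sufficiently large $j$ the terms have a common sign, independent of $q$. Since the diagram is finite at both $\Delta$ and $\Delta_0$, monotone convergence allows us to integrate term by term, and the resulting series converges absolutely. Summing over trees gives \eqref{newton}.

\section{\label{sec:KLT}KLT relations and orthogonality}

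For orderings $\alpha,\gamma$ of the movable labels define
\be
S[\alpha|\gamma]=\overrightarrow{\prod_{i\in\alpha}}\Big(s_{1i}+\sum_{\substack{j\text{ before }i\\ \text{in both }\alpha,\gamma}}s_{ji}\Big)\,,
\ee
with the factors written from left to right in the order $\alpha$. For commuting $s_{ij}$ this is the momentum kernel \cite{BDSV}. A noncommutative inverse KLT kernel has been studied for the building blocks of AdS string amplitudes \cite{TZ}. Here we need the kernel itself, for the operators \eqref{E}. We will show that in every positive or formal system
\begin{gather}
\sum_\gamma S[\alpha|\gamma]\,\hat m(N1\gamma|1\beta N)=-\delta_{\alpha\beta}\,,\label{inv}\\
\hat m(\sigma|\tau)=-\sum_{\alpha,\gamma}\hat m(\sigma|1\alpha N)\,S[\alpha|\gamma]\,\hat m(N1\gamma|\tau)\,.\label{KLT}
\end{gather}

\paragraph{The inverse.} If a label is inserted in all positions to the right of $j$, the terms in \eqref{insert} telescope. As in flat space \cite{BSS}, this gives
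\be
\Omega_\alpha\equiv-\sum_\gamma S[\alpha|\gamma]\,\PT(N1\gamma)=\overrightarrow{\prod_{i\in\alpha}}\ \sum_{j\text{ before }i\text{ in }1\alpha}\frac{s_{ji}}{z_{ij}}\,.
\ee
We must show that \eqref{CHY} equals $\delta_{\alpha\beta}$ when $\tau=1\beta N$ and $\PT(\sigma)$ is replaced by $\Omega_\alpha$, placed on the left.

By \eqref{equality} the order of integration is arbitrary, so take $0$ to be the last label of $\alpha$. Its factor in $\Omega_\alpha$ is $\sum_{l\neq N}a_l/(x-z_l)$, which \eqref{onestep} turns into $\sum_{l\neq N}a_l\pi_l=-a_N\pi_N$. The other factors contain only $s_{ij}$ with $i,j\notin\{0,N\}$. For these, $s_{ij}\,a_N\pi_N=a_N\pi_N\,\tilde s_{ij}$.

Moving $a_N\pi_N$ to the left thus leaves the same integral for the reduced system, which equals $\delta_{\alpha'\beta'}$ by induction. If $j,j'$ are the neighbors of $0$ in $1\beta N$, we are left with
\be
-\delta_{\alpha'\beta'}\,a_N\pi_N(\pi_j^*-\pi_{j'}^*)=\delta_{\alpha'\beta'}\,\delta_{j'N}=\delta_{\alpha\beta}\,.
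\ee
This proves \eqref{inv}.

\paragraph{Rank.} Since $\hat m=AB$, equation \eqref{inv} provides a left inverse of the square matrix $(B_{1\beta N}):V^{\oplus r!}\to W$. In finite dimension it is also a right inverse. In a formal system the leading term of this matrix is invertible for the same reason, and hence so is the matrix. Therefore
\be\label{unit}
-\sum_{\alpha,\gamma}B_{1\alpha N}\,S[\alpha|\gamma]\,A_{N1\gamma}=1_W\,.
\ee
Inserting this between $A_\sigma$ and $B_\tau$ proves \eqref{KLT}. The full matrix $\hat m$ factors through an invertible block with $(n{-}3)!$ rows and columns. For $\Delta=d$ this establishes the rank conjecture of \cite{DHRT} in both of our realizations.

\paragraph{Orthogonality.} In a positive system, take the matrix element of \eqref{unit} between $w_a$ and $w_b$. Using \eqref{wnorm}, we find
\be
-\sum_{\alpha,\gamma}\PT(1\alpha N)\big|_{z^a}\,\la v_a,S[\alpha|\gamma]\,v_b\ra\,\PT(N1\gamma)\big|_{z^b}=\delta_{ab}\det\Phi^a\,.
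\ee
This extends the KLT orthogonality of \cite{CHY1} to AdS.

\section{\label{sec:discussion}Discussion}

We have solved the AdS scattering equations at arbitrary multiplicity and evaluated the formula of \cite{EKM} on their solutions. This was possible because operator-valued scattering equations keep their form, and their positivity, when a puncture is integrated out. We close with the limits of these results and the questions they suggest.

\paragraph{Individual solutions.} The results on multi-particle states are exact in every energy level, but they concern currents of normalizable modes. For boundary correlators, each solution $\hat z^\alpha$ is a formal series, and we have shown termination only for the full sum at even $\Delta$. Other dimensions, including massless fields in odd $d$, are reached through \eqref{newton}. We do not know whether a single solution has a natural resummation.

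\paragraph{Spin.} Sections~\ref{sec:reduction}, \ref{sec:states} and \ref{sec:KLT} use only \eqref{braid} and positivity. They apply to particles with spin whenever the pairwise operators $s_{ij}$ are positive. It would be interesting to find the gluon half-integrand on the solutions $(z^a,v_a)$, in view of the BCJ relations of \cite{Heng}.

\paragraph{Other kinematics.} Positivity holds because the $n{-}1$ particles all have positive frequency. With both signs of frequency, a space of fixed total energy is infinite-dimensional and the counting of Section~\ref{sec:states} does not apply. This is the case relevant for anomalous dimensions of multi-trace operators.

\appendix
\section{\label{sec:notation}Notation}

\paragraph{Labels.}
\begin{itemize}
\item $n$ is the multiplicity, $N=n-1$ and $r=n-3$.
\item $\sigma,\tau$ are orderings of $1,\dots,N$, and $\alpha,\beta,\gamma$ are orderings of the movable labels.
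\item $0$ is the puncture being removed, and $L$ is the set of remaining labels other than $n$.
\end{itemize}
\paragraph{Spaces and maps.}
\begin{itemize}
\item $V$ is a system, $\tilde V$ its reduction by one puncture, and $W$ its full reduction.
\item $\iota(x)$ sends solutions of $E_0=0$ into $\tilde V$. The maps $\pi_j,\pi_j^*$ replace factors $1/(x-z_j)$.
\item $\mathcal S(z)$ is the space of states that solve the equations at $z$.
\item $\mathcal F$ and $\mathcal D$ consist of formal series of functions and of differential operators in $y_{ij}=t_it_jP_{ij}$.
\end{itemize}

\end{document}
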